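# Sliced inverse regression with any number of equal-count slices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Portier proved asymptotic normality and bootstrap validity for sliced inverse regression (SIR) with a fixed number $H$ of equal-count slices and a continuous inverse regression curve. We let $H$ grow at an arbitrary rate. The estimated subspace is then root-$n$ normal under a fourth moment alone, with no smoothness. The SIR matrix behaves differently, because the random slice boundaries can resonate with the curve. Its central limit theorem holds for all $s$-Hölder curves if and only if $s>1/2$ or $H\gg n^{1/(1+2s)}$. For a fixed slice size we find the necessary and sufficient condition for the classical limit theorem. We also give a bootstrap that is valid uniformly in $H$.

## 1. Setting and previous results

Let $(Z_i,Y_i)$, $i\le n$, be i.i.d. in $\mathbb R^p\times\mathbb R$, with $p$ fixed. Assume that $Y$ has a continuous distribution function $F$, and put $U=F(Y)$. Define
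$$m(u)=E(Z\mid U=u),\quad \varepsilon=Z-m(U),\quad \Sigma(u)=\operatorname{Var}(Z\mid U=u),$$
$$\Lambda=\int_0^1mm^T,\qquad \bar\Sigma=\int_0^1\Sigma .$$

Let $U_{(i)}$ be the order statistics and $Z_{[i]}$ their concomitants. Write $n=cH$, and let $S_h=\{(h-1)c+1,\dots,hc\}$ be the $h$-th slice. The SIR matrix [1] is
$$\hat\Lambda=\frac1H\sum_{h=1}^H\bar Z_h\bar Z_h^T,\qquad \bar Z_h=\frac1c\sum_{i\in S_h}Z_{[i]} .$$
Up to a constant factor, this is the SIR matrix of [2]. Divisibility can be arranged by discarding fewer than $\sqrt n$ observations.

The best previous results that I know are the following.

* **Fixed $H$.** Portier [2] proves asymptotic normality and bootstrap validity when $E|Z|^2<\infty$ and $u\mapsto\int_0^um$ is $C^1$ on $[0,1]$. This excludes the Gaussian linear model, where $m$ is unbounded. Li and Zhu [5] have a related theorem for sliced average variance estimation.
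* **Many slices.** Hsing and Carroll [3] treat $c=2$. Zhu and Ng [4] treat fixed and growing $c$, within the range $\sqrt n\le H\le n/2$ (see [5]). Both papers impose tail and variation conditions on the curve. In [3], its variation over $n$-point partitions of compact sets must be $o(n^{1/4})$, which Hölder continuity guarantees only for exponents above $3/4$.
* **High dimension.** The papers [6,7] give convergence rates under "sliced stability" conditions. The paper [8] gives a Gaussian approximation for slice-wise regression coefficients with sub-Gaussian predictors.
* **Related statistics.** For bounded statistics built from adjacent ranks, suitably centred limit theorems need no smoothness [9,10,11]. Efron's bootstrap can fail for such statistics [12].

## 2. Results

Write $\langle A,B\rangle=\operatorname{tr}(A^TB)$. Let $\mathcal N(0,V)$ be the law of a centred Gaussian symmetric matrix $G$ with $\operatorname{Var}\langle A,G\rangle=V(A)$ for symmetric $A$.

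### The subspace needs no smoothness

For Theorem 1, use coordinates in which $EZ=0$ and $\operatorname{Var}Z=I$. Let $\Pi$ be the orthogonal projector on the range of $\Lambda$, and let $d$ be its rank. Under the usual linearity and coverage conditions, this range is the standardized central subspace.

Put $\hat S=n^{-1}\sum Z_iZ_i^T$, and let $\bar Z$ be the sample mean. Let $\hat\Pi$ be the orthogonal projector on the span of the $d$ leading eigenvectors of
$$\hat M=(\hat S-\bar Z\bar Z^T)^{-1}(\hat\Lambda-\bar Z\bar Z^T).$$
This is the usual affine equivariant estimator, with estimated mean and covariance.

**Theorem 1.** Suppose $E|Z|^4<\infty$, $H\to\infty$, $c\ge2$ and $1/c\to\gamma$. Then $\sqrt n(\hat\Pi-\Pi)\Rightarrow\mathcal N(0,W_\gamma)$, where
$$W_\gamma(B)=\operatorname{Var}\{Z^TR\,(m(U)-\Lambda Z)\}+\frac{2\gamma}{1-\gamma}\int_0^1\operatorname{tr}\{(R_s\Sigma)^2\}.$$
Here $R=2(I-\Pi)B\Lambda^+$, $R_s=(R+R^T)/2$, and $\Lambda^+$ is the pseudo-inverse.

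### The matrix

For a function $g$ on $(0,1)$, put
$$D_q(g,t)=\int_0^{1-t}|g(u+t)-g(u)|^q\,du,\qquad \omega_q(g,t)=\sup_{s\le t}D_q(g,s)^{1/q}.$$
For $g\in L^q$ we have $\omega_q(g,t)\to0$ as $t\to0$, and $\omega_q(g,\lambda t)\le(1+\lambda)\omega_q(g,t)$.

Let $\kappa(g,t)$ be the infimum of $\|M\|_{L^2(0,1)}$ over nondecreasing functions $M$ such that
$$|g(v)-g(u)|^2\le M(v)-M(u)\qquad\text{whenever }0\le v-u\le t. \tag{1}$$
We use two alternative conditions.

* **(A)** $\kappa(m,t)\to0$ as $t\to0$.
* **(B)** $\min\{c\,\omega_4(m,1/H)^2,\ \sqrt n\,\omega_2(m,1/H)^2\}\to0$.

Under a fourth moment, (B) is automatic when $c$ is bounded.

Condition (A) defines a vector space and can be checked coordinatewise. It holds for Hölder functions of order above $1/2$, with $M$ linear.

It also holds for every continuous nondecreasing $g\in L^4(0,1)$, and hence for the Gaussian linear model. To see this, write $g=g_1+g_2$, where $g_1$ is $g$ truncated at a high level. For $g_1$ take $M=g_1\cdot\sup_{|u-v|\le t}|g_1(u)-g_1(v)|$. For $g_2$ take $M=2g_2|g_2|$.

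Finally, (A) implies continuity on $(0,1)$, because $|M(u)|\le\|M\|_2/\sqrt{\min(u,1-u)}$.

Define
$$V_\gamma(A)=\operatorname{Var}\{Z^TAZ-(1-\gamma)\varepsilon^TA\varepsilon\}+2\gamma(1-\gamma)\int_0^1\operatorname{tr}\{(A\Sigma)^2\}.$$
For fixed $H$, put $\mu_h=H\int_{(h-1)/H}^{h/H}m$ and $\Lambda_H=H^{-1}\sum_h\mu_h\mu_h^T$. Put $\phi_0=0$, $\phi_H=Z$, and $\phi_h=(Z-m(h/H))1\{U\le h/H\}$ for $0<h<H$. Set
$$V^{(H)}(A)=\operatorname{Var}\Big\{2\sum_h\mu_h^TA(\phi_h-\phi_{h-1})\Big\}.$$

**Theorem 2.**

(i) Let $H$ be fixed and $E|Z|^2<\infty$. Suppose $m$ is continuous at the $H-1$ points $h/H$, $0<h<H$. Then $\sqrt n(\hat\Lambda-\Lambda_H)\Rightarrow\mathcal N(0,V^{(H)})$ and $E\hat\Lambda=\Lambda_H+o(n^{-1/2})$.

(ii) Let $E|Z|^4<\infty$, $H\to\infty$ and $1/c\to\gamma$. Then $|E\hat\Lambda-\Lambda-\bar\Sigma/c|\le C\omega_2(m,1/H)^2$. Under (A) or (B),
$$\sqrt n(\hat\Lambda-E\hat\Lambda)\Rightarrow\mathcal N(0,V_\gamma). \tag{2}$$

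(iii) Let $E|Z|^4<\infty$ and fix $c\ge2$. Then
$$\sqrt n(\hat\Lambda-\Lambda-\bar\Sigma/c)\Rightarrow\mathcal N(0,V_{1/c})$$
if and only if $\omega_2(m,t)=o(t^{1/4})$ as $t\to0$.

Part (i) is a modest extension of the SIR theorem in [2]. Part (ii) covers every growth rate of $H$. Part (iii) replaces the sufficient conditions of [3,4], for fixed $c$, by an exact one.

In view of [9–11], one might expect (2) to need no smoothness. This is false.

**Theorem 3.** Let $w$ be continuous, concave and nondecreasing, with $w(0)=0$. Take any sequence $(c,H)$ with $H\to\infty$ and
$$\ell:=\limsup\ \min(c,H)\,w(1/H)^2>0 .$$
There is a single-index model with $Z\sim N(0,I_p)$ and $|m(u)-m(v)|\le w(|u-v|)$ that has the following property. Along a subsequence with $c\to\infty$, no deterministic centring $B_n$ gives $\sqrt n(\hat\Lambda-B_n)\Rightarrow\mathcal N(0,V_0)$. If $\ell=\infty$, no centring makes this sequence tight.

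**Corollary.** Consider laws with $E|Z|^4<\infty$.

(a) Let $0<s\le1$, $H\to\infty$ and $1/c\to\gamma$. Then (2) holds for every law with $s$-Hölder $m$ if and only if $s>1/2$ or $H/n^{1/(1+2s)}\to\infty$.

(b) The sequence $\sqrt n(\hat\Lambda-E\hat\Lambda)$ is tight for every law satisfying Portier's hypothesis $m\in C[0,1]$ if and only if $\min(c,H)$ stays bounded.

### One bootstrap for all $H$

We use a variant of the smoothed bootstrap [13]. Fix a $C^2$ density $K$ on $\mathbb R$, supported in $[0,1]$. Choose $b\to0$ with $nb^4\to\infty$. Draw independent uniform variables $U_i^*$ and independent $\xi_i\sim K$, and set
$$Z_i^*=Z_{[\lceil n\tau_i\rceil]},\qquad \tau_i=(1-b)U_i^*+b\xi_i .$$
Let $\hat\Lambda^*$ be the SIR matrix of the sample $(Z_i^*,U_i^*)_{i\le n}$.

**Theorem 4.** Under the hypotheses of Theorem 2(i), or those of (2), the conditional law of $\sqrt n(\hat\Lambda^*-E^*\hat\Lambda^*)$ converges in probability to the corresponding Gaussian limit. If $E|Z|^4<\infty$ and (A) holds, then
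$$\max_{H\mid n}\ d_{BL}\Big(\mathcal L^*\{\sqrt n(\hat\Lambda^*-E^*\hat\Lambda^*)\},\ \mathcal L\{\sqrt n(\hat\Lambda-E\hat\Lambda)\}\Big)\to0$$
in probability, where $d_{BL}$ is the bounded Lipschitz metric.

## 3. The within-slice sum of squares

Let $H\ge2$. For a function $g$, write $g_i=g(U_{(i)})$ and let $\bar g_h$ be its slice means. Define
$$T(g)=\sum_h\sum_{i\in S_h}(g_i-\bar g_h)(g_i-\bar g_h)^T .$$
For scalar $g$,
$$T(g)=\frac1c\sum_{r=1}^{c-1}\sum_{j=1}^{n-r}\chi_r(j)\,d_{j,r},\qquad d_{j,r}=(g_{j+r}-g_j)^2, \tag{3}$$
where $\chi_r$ is the $c$-periodic indicator of $\{1,\dots,c-r\}$.

We use two forms of the Efron–Stein inequality [14, Theorem 3.1]. For a function $\Theta$ of independent variables,
$$\operatorname{Var}\Theta\le\tfrac12\sum_iE(\Theta-\Theta_i')^2\quad\text{and}\quad\operatorname{Var}\Theta\le\sum_iE(\Theta-\Theta_{-i})^2 .$$
Here $\Theta_i'$ resamples the $i$-th variable, and $\Theta_{-i}$ is any function of the other variables.

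**Lemma 1.** Let $q\in\{2,4\}$, $1\le r\le c$ and $\beta_r\sim\mathrm{Beta}(r,n-r)$. For vector-valued $g\in L^q$,
$$\sum_jE|g_{j+r}-g_j|^q=n\,ED_q(g,\beta_r)\le Cn\,\omega_q(g,1/H)^q .$$
Consequently $E\sum_h\sum_{i\in S_h}|g_i-\bar g_h|^q\le Cn\,\omega_q(g,1/H)^q$.

*Proof.* Sum over $j$ the densities of $(U_{(j)},U_{(j+r)})$ at $(u,u+t)$. By the binomial theorem the sum is
$$\frac{n!}{(r-1)!(n-r-1)!}\,t^{r-1}(1-t)^{n-r-1}.$$
This gives the equality. The inequality follows from $D_q(g,t)\le(1+Ht)^q\omega_q(g,1/H)^q$ and $E\beta_r^q\le q!(r/n)^q$. For the last claim, use $|g_i-\bar g_h|^q\le c^{-1}\sum_{j\in S_h}|g_i-g_j|^q$. ∎

The next lemma quantifies how quickly ranks decorrelate modulo $c$.

**Lemma 2.** Let $k\ge2$, and let $G_j=G(U_{(j)},\dots,U_{(j+k-1)})$ be real and square integrable. For complex $z\ne1$ with $|z|=1$,
$$E\Big|\sum_{j=1}^{n-k+1}z^jG_j\Big|^2\le\Big(2k+1+\frac{16}{|1-z|^2}\Big)\sum_jEG_j^2 .$$

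*Proof.* Expand the square. Pairs with $|j-l|<k$ contribute at most $(2k-1)\sum_j EG_j^2$. Other pairs exist only if $N=n-2k\ge0$.

For $x_1<\dots<x_k<y_1<\dots<y_k$, put
$$\alpha=x_k-x_1,\qquad \sigma=y_k-y_1,\qquad \lambda=1-\alpha-\sigma,\qquad \theta=(y_1-x_k)/\lambda\in[0,1].$$
Sum the joint densities of the two windows with weights $z^{l-j}$. The multinomial theorem gives
$$\sum_{l\ge j+k}z^{l-j}EG_jG_l=z^k\frac{n!}{N!}\iint G(x)G(y)\,\lambda^N(1-\theta+z\theta)^N\,dx\,dy. \tag{4}$$

Put $I_N=\int_0^1|1-\theta+z\theta|^Nd\theta$. Since $|1-\theta+z\theta|^2=1-\theta(1-\theta)|1-z|^2$,
$$(N+1)I_N\le1+2N\int_0^{1/2}e^{-N\theta|1-z|^2/4}d\theta\le1+\frac8{|1-z|^2}.$$

Use $|G(x)G(y)|\le(G(x)^2+G(y)^2)/2$ in (4). For fixed $x$, integrate over $y$ in the coordinates $\theta$, $\sigma$ and the $k-2$ interior points:
$$\int\lambda^N|1-\theta+z\theta|^Ndy\le I_N\int_0^{1-\alpha}\frac{\sigma^{k-2}(1-\alpha-\sigma)^{N+1}}{(k-2)!}\,d\sigma=I_N\frac{(N+1)!}{(n-k)!}(1-\alpha)^{n-k}.$$
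The term $G(y)^2$ is symmetric. Also
$$\sum_jEG_j^2=\frac{n!}{(n-k)!}\int G(x)^2(1-\alpha)^{n-k}dx .$$
Hence (4) has modulus at most $(N+1)I_N\sum_jEG_j^2$. It occurs in the expansion together with its conjugate, which gives the bound. ∎

**Lemma 3.** For scalar $g\in L^4$, $\operatorname{Var}T(g)\le Cnc^2\omega_4(g,1/H)^4$.

*Proof.* Write $\omega=\omega_4(g,1/H)$. By (3), it suffices to bound the standard deviation of each sum $\sum_j\chi_r(j)d_{j,r}$ by $C\sqrt n\,c\,\omega^2$.

Expand $\chi_r(j)=\sum_{-c/2<a\le c/2}\hat\chi_r(a)z_a^j$, where $z_a=e^{2\pi\mathrm ia/c}$. Then $\hat\chi_r(0)=1-r/c$. For $a\ne0$ we have $|1-z_a|\ge4|a|/c$, and a geometric sum gives $|\hat\chi_r(a)|\le1/(2|a|)$.

By Lemmas 1 and 2, the nonzero frequencies have total $L^2$ norm at most
$$C\sqrt n\,\omega^2\sum_{1\le a\le c/2}\frac1a\Big(\sqrt c+\frac ca\Big)\le C\sqrt n\,c\,\omega^2. \tag{5}$$

For the zero frequency, consider $\Theta=\sum_jd_{j,r}$. Deleting the observation of rank $i$ removes the terms $d_{j,r}$ with $i-r\le j\le i$. It creates the terms $d_{j,r+1}$ with $i-r\le j<i$. Terms with indices out of range are omitted. Efron–Stein, Cauchy–Schwarz and Lemma 1 give
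$$\operatorname{Var}\Theta\le(r+1)^2\sum_jE(d_{j,r}^2+d_{j,r+1}^2)\le Cnc^2\omega^4. \qquad∎$$

**Lemma 4.** For scalar $g$ and $4/H\le t\le1$,
$$\operatorname{Var}T(g)\le Cn\,\kappa(g,t)^2\,(1+t^{-3}e^{-nt/16}).$$

*Proof.* Take $M$ as in (1). Order $n+1$ independent uniform points as $x_1<\dots<x_{n+1}$, and write $M_j=M(x_j)$. Let $T^{(k)}$ be the statistic computed without $x_k$. Efron–Stein gives
$$\operatorname{Var}T\le\tfrac n2E(T^{(k)}-T^{(k')})^2,$$
where $(k,k')$ is a uniform pair of distinct indices, independent of the $x_j$.

Let $B_l=\{(l-1)c+1,\dots,lc+1\}$. After $x_k$ is deleted, slice $l$ is $B_l\setminus\{k_l\}$, where $k_l$ is the element of $B_l$ nearest to $k$. Removing an index $i$ from $B_l$ lowers its centred sum of squares by an amount $\delta_l(i)$ with
$$0\le\delta_l(i)\le\frac1{c+1}\sum_{j\in B_l}(g(x_i)-g(x_j))^2 .$$

Let $\mathcal E$ be the event that every $B_l$ spans a length at most $t$. On $\mathcal E$, each square in the last sum is at most $|M_i-M_j|$.

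Put $h(k)=\min(\lceil k/c\rceil,H)$, and let $a_l$ be the mean of $|M_j|$ over $B_l$. Suppose $k<k'$. On $\mathcal E$, the slices contribute to $|T^{(k)}-T^{(k')}|$ as follows.

* Slices outside $[h(k),h(k')]$ contribute nothing.
* A slice strictly between $h(k)$ and $h(k')$ contributes at most $M_{lc+1}-M_{(l-1)c+1}$. These terms sum to at most $M_{k'}-M_k$.
* If $l\in\{h(k),h(k')\}$, then $k_l$ and $k_l'$ lie in $[k,k']$. The slice contributes at most $|M_k|+|M_{k'}|+a_l$.

Hence on $\mathcal E$,
$$|T^{(k)}-T^{(k')}|\le3|M_k|+3|M_{k'}|+a_{h(k)}+a_{h(k')}.$$
By Cauchy–Schwarz, (1) holds for all $u<v$ with $\lceil1/t\rceil M$ in place of $M$. So off $\mathcal E$ the same bound holds with a factor $\lceil1/t\rceil$. Since $\sum_ka_{h(k)}^2\le2\sum_jM_j^2$, we obtain
$$\operatorname{Var}T\le Cn\,E\big[M(U_1)^2(1+t^{-2}1_{\mathcal E^c})\big].$$

On $\mathcal E^c$, some interval $(jt/2,(j+1)t/2)\subset(0,1)$ contains at most $c\le nt/4$ of the $n$ points other than $U_1$. This event is independent of $U_1$. By Chernoff's bound, its probability is at most $2t^{-1}e^{-nt/16}$. ∎

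Let $T(f,g)$ be the bilinear form associated with $T$. For scalar Lipschitz functions and $H\ge4$,
$$\operatorname{sd}T(f,g)\le C\sqrt n\,\operatorname{Lip}(f)\operatorname{Lip}(g)/H. \tag{6}$$
For $f=g$ and $c\le H$, this follows from Lemma 3. For $f=g$ and $c>H$, use Lemma 4 with $t=4/H$ and $\kappa(g,t)\le t\operatorname{Lip}(g)^2$. The general case follows by normalizing both Lipschitz constants and polarizing.

## 4. The Gaussian part

To cover the bootstrap, we let the sample come from a law $\mathsf P_n$ of $(U,Z)$, with $U$ uniform. Its characteristics carry a subscript $n$. Say that $\mathsf P_n\to\mathsf P$ *regularly* if:

* $\mathsf P_n\to\mathsf P$ weakly, and $|Z|^4$ is uniformly integrable under the $\mathsf P_n$;
* $m_n\to m$ in $L^4$ and $\Sigma_n\to\Sigma$ in $L^2$.

Define $G_n$ by
$$\sqrt n(\hat\Lambda-\Lambda_n-\bar\Sigma_n/c)=G_n-T(m_n)/\sqrt n. \tag{7}$$

**Proposition 5.** Let $\mathsf P_n\to\mathsf P$ regularly, $H\to\infty$ and $1/c\to\gamma$. Then $EG_n=0$. For symmetric $A$ and a quadratic form $f$, the variable
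$$\langle A,G_n\rangle+n^{-1/2}\sum_i(f(Z_i)-Ef(Z_i)) \tag{8}$$
is asymptotically centred normal, with variance
$$\operatorname{Var}\psi+2\gamma(1-\gamma)\int\operatorname{tr}\{(A\Sigma)^2\},\qquad \psi=Z^TAZ-(1-\gamma)\varepsilon^TA\varepsilon+f(Z).$$
In particular, $G_n\Rightarrow\mathcal N(0,V_\gamma)$.

*Proof.* Index the observations by rank, and write $m_i=m_n(U_{(i)})$ and $\Sigma_i=\Sigma_n(U_{(i)})$. As in [3], condition on $\mathcal U=\sigma(U_1,\dots,U_n)$. The errors $\varepsilon_i=Z_{[i]}-m_i$ are then independent and centred.

Define $\psi_n$ like $\psi$, with $m_n$ and $1/c$ in place of $m$ and $\gamma$. Expanding $\bar Z_h=\bar m_h+\bar\varepsilon_h$ shows that $\sqrt n$ times (8) equals
$$\sum_i(\psi_{n,i}-E\psi_n)+\sum_hq_h-2\sum_h\sum_{i\in S_h}(m_i-\bar m_h)^TA\varepsilon_i,$$
where $q_h=c^{-1}\sum_{i\ne j\in S_h}\varepsilon_i^TA\varepsilon_j$. All three terms have mean zero.

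By conditional independence, Cauchy–Schwarz and Lemma 1, the last term has second moment at most $Cn\,\omega_4(m_n,1/H)^2=o(n)$.

The variables $\psi_n^2$ are uniformly integrable. Approximating $m$ in $L^4$ by continuous functions shows that $\psi_n\Rightarrow\psi$. Hence $\operatorname{Var}\psi_n\to\operatorname{Var}\psi$. Also,
$$\operatorname{Var}(q_h\mid\mathcal U)=\frac2{c^2}\sum_{i\ne j\in S_h}\operatorname{tr}(A\Sigma_iA\Sigma_j). \tag{9}$$

If $\gamma=0$, then (9) gives $n^{-1}E(\sum_hq_h)^2\le C\|\Sigma_n\|_2^2/c\to0$. Lindeberg's theorem finishes this case.

If $\gamma>0$, then $c$ is eventually constant. Put $\bar\psi_n=E(\psi_n\mid U)$. Passing to subsequences, assume $\operatorname{Var}\bar\psi_n\to v$. Given $\mathcal U$, the variables
$$\zeta_h=q_h+\sum_{i\in S_h}(\psi_{n,i}-\bar\psi_{n,i})$$
are independent and centred, and their two parts are uncorrelated.

Replace $\Sigma_j$ by $\Sigma_i$ in (9). By Lemma 1, this changes the sum over $h$ by at most $Cn\,\omega_2(\Sigma_n,1/H)=o(n)$ in $L^1$. The weak law for uniformly integrable arrays now gives
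$$\frac1n\sum_h\operatorname{Var}(\zeta_h\mid\mathcal U)\to\operatorname{Var}\psi-v+2\gamma(1-\gamma)\int\operatorname{tr}\{(A\Sigma)^2\}$$
in probability.

Moreover $|\zeta_h|\le C\max_{i\in S_h}\nu_i$, where $\nu=|Z|^2+E(|Z|^2\mid U)$ has uniformly integrable square. So the conditional Lindeberg sums tend to zero in $L^1$.

The conditional characteristic function of $n^{-1/2}\sum_h\zeta_h$ therefore converges in probability to that of the corresponding normal law. The remaining term $n^{-1/2}\sum_i(\bar\psi_{n,i}-E\psi_n)$ is $\mathcal U$-measurable and converges to $N(0,v)$. Multiplying characteristic functions proves the claim. ∎

**Proposition 6.** Fix $H$. Let $\mathsf P_n\to\mathsf P$ weakly, with $|Z|^2$ uniformly integrable. Suppose that at each $u=h/H$, $0<h<H$,
$$\lim_{\delta\to0}\limsup_n\sup_{|v-u|\le\delta}|m_n(v)-m(u)|=0.$$
Then $\sqrt n(\hat\Lambda-\Lambda_{H,n})\Rightarrow\mathcal N(0,V^{(H)})$ and $E\hat\Lambda=\Lambda_{H,n}+o(n^{-1/2})$.

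*Proof.* Put $\hat\Gamma(u)=n^{-1}\sum_{i\le\lceil nu\rceil}Z_{[i]}$ and $\Gamma_n(u)=\int_0^um_n$. Fix $u=h/H\in(0,1)$. Let $k=\lceil nu\rceil$ and $N=\#\{i:U_i\le u\}$, and let $I$ be the set of integers in $(\min(k,N),\max(k,N)]$. Then
$$n(\hat\Gamma(u)-\Gamma_n(u))=\sum_i(\phi_{h,i}-E\phi_h)\pm r+O(1),\qquad r=\sum_{i\in I}(Z_{[i]}-m(u)).$$

Suppose an observation has rank in $I$ and lies farther than $\delta$ from $u$. Then either fewer than $k$ of the other observations lie below $u+\delta$, or at least $k$ of them lie below $u-\delta$. These events are independent of that observation. By Hoeffding's inequality, each has probability at most $e^{-n\delta^2}$ for large $n$.

Split the remaining terms of $r$ into conditional means and centred errors, and use $E(N-k)^2\le Cn$. This gives
$$\frac{E|r|^2}n\le C\Big(\sup_{|v-u|\le\delta}|m_n(v)-m(u)|^2+E\big[|Z|^21\{|U-u|\le\delta\}\big]+ne^{-n\delta^2}\Big).$$
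Let $n\to\infty$ and then $\delta\to0$. We get
$$\sqrt n(\hat\Gamma-\Gamma_n)(h/H)=n^{-1/2}\sum_i(\phi_{h,i}-E\phi_h)+o_{L^2}(1).$$
This is exact for $h=0$ and $h=H$.

Now $\hat\Lambda$ is $H$ times the sum of the outer squares of the increments of $\hat\Gamma$. Expanding the squares gives
$$\sqrt n\langle A,\hat\Lambda-\Lambda_{H,n}\rangle=n^{-1/2}\sum_i(\Psi_i-E\Psi)+o_{L^1}(1),$$
where $\Psi=2\sum_h\mu_h^TA(\phi_h-\phi_{h-1})$. Both claims follow. ∎

This proof does not use $H\mid n$, so it also covers the rounding convention of [2].

## 5. Proofs of Theorems 1 and 2

**Proof of Theorem 1.** Here $\bar\Sigma=I-\Lambda$. Almost every $m(u)$ lies in the range of $\Lambda$, so $T(m)=\Pi T(m)\Pi$. By Lemma 1, $T(m)/n\to0$ in probability.

Put $D=\gamma I+(1-\gamma)\Lambda$. By (7), Proposition 5 and the central limit theorem for $\hat S$ and $\bar Z$,
$$\hat M=\hat\Lambda-(\hat S-I)D+o_P(n^{-1/2})=\frac1cI+\Big(1-\frac1c\Big)\Lambda-\frac{T(m)}n+O_P(n^{-1/2}).$$

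Write matrices in blocks relative to the range and the kernel of $\Lambda$. Then $\hat M_{12}$, $\hat M_{21}$ and $\hat M_{22}-I/c$ are $O_P(n^{-1/2})$. Also $\hat M\to D$ in probability.

Since $\gamma\le1/2$, the matrix $D$ has a spectral gap after its $d$-th eigenvalue. With probability tending to one, the leading invariant subspace of $\hat M$ is therefore the graph of a map $\Xi=o_P(1)$ from the range to the kernel. Invariance of this graph reads
$$\Xi\,(\hat M_{11}-I/c+\hat M_{12}\Xi)=\hat M_{21}+(\hat M_{22}-I/c)\,\Xi .$$
Hence $\Xi=(1-\gamma)^{-1}(I-\Pi)\hat M\Lambda^++o_P(n^{-1/2})$. Since $\hat\Pi-\Pi=\Xi+\Xi^T+O(|\Xi|^2)$,
$$(1-\gamma)\sqrt n\langle B,\hat\Pi-\Pi\rangle=\sqrt n\langle R,\hat\Lambda-(\hat S-I)D\rangle+o_P(1).$$

The matrix $R$ is orthogonal to $I$, $\Lambda$ and $T(m)$. So the right side is, up to $o_P(1)$, the variable (8) with $A=R_s$ and $f(z)=-z^TRDz$. Finally, $\varepsilon^TR=Z^TR$ gives $\psi=(1-\gamma)Z^TR(m(U)-\Lambda Z)$. Proposition 5 and the Cramér–Wold device finish the proof. ∎

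**Proof of Theorem 2.** Part (i) is Proposition 6 with $\mathsf P_n=\mathsf P$.

For (ii), equation (7) gives $E\hat\Lambda=\Lambda+\bar\Sigma/c-ET(m)/n$, and Lemma 1 bounds the last term.

We prove (2) more generally, for regularly convergent laws $\mathsf P_n$ satisfying
$$\lim_{t\to0}\limsup_n\kappa(m_n,t)=0,\qquad\text{or (B) with $m_n$ in place of $m$.} \tag{10}$$
By Proposition 5 and polarization, it suffices to show that $T(g)-ET(g)=o_P(\sqrt n)$ for each $g=a^Tm_n$. In the first case of (10), use Lemma 4, letting $n\to\infty$ and then $t\to0$. In the second case, Lemmas 1 and 3 give
$$n^{-1/2}E|T(g)-ET(g)|\le C\min\{c\,\omega_4(g,1/H)^2,\ \sqrt n\,\omega_2(g,1/H)^2\}\to0.$$

For (iii), condition (B) is automatic. So the stated convergence is equivalent to $ET(m)=o(\sqrt n)$. By Lemma 1, this holds if $\omega_2(m,t)=o(t^{1/4})$.

Conversely, suppose $ET(g)=o(\sqrt n)$ for a coordinate $g$ of $m$. All terms of (3) are nonnegative, so keep only $r=1$. By (5), the nonzero frequencies contribute $o(\sqrt n)$. Since $\hat\chi_1(0)\ge1/2$, Lemma 1 gives $ED_2(g,\beta_1)=o(n^{-1/2})$.

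The density of $\beta_1$ is at least $(n-1)/e$ on $[0,1/n]$. Thus $n\int_0^{1/n}D_2(g,s)\,ds=o(n^{-1/2})$. We also have
$$\omega_2(g,t)^2\le\frac8t\int_0^tD_2(g,s)\,ds .$$
To see this, let $s\le t$ and start from
$$|g(u+s)-g(u)|^2\le2|g(u+s)-g(v)|^2+2|g(v)-g(u)|^2 .$$
Average over $v$ in a subinterval of $[0,1]$ of length $t$ containing $u$ and $u+s$, and then integrate over $u$.

So $\omega_2(g,1/n)=o(n^{-1/4})$ along the multiples of $c$. Monotonicity in $t$ finishes the proof. ∎

## 6. Resonance: proof of Theorem 3

**Lemma 7.** There are constants $\eta>0$ and $L_0$ with the following property. If $L=\min(c,H)\ge L_0$, then one of the four functions
$$f_\varphi(u)=\cos(\pi Hu+\varphi),\qquad\varphi\in\{0,\pi/4,\pi/2,3\pi/4\},$$
satisfies $\inf_xP(|T(f_\varphi)-x|\ge\eta L\sqrt n)\ge\eta$.

*Proof.* **Step 1: reduction.** Put $X=\sum_h\big(c^{-1}\sum_{j\in S_h}e^{\pi\mathrm iHU_{(j)}}\big)^2$. The double-angle formulas give
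$$cX=\sum_je^{2\pi\mathrm iHU_j}-T(f_0)+T(f_{\pi/2})+\mathrm iT(f_{\pi/4})-\mathrm iT(f_{3\pi/4}).$$
The first sum has second moment $n$. By Chebyshev's inequality and a union bound, it suffices to find $\eta_1>0$ such that, for large $L$,
$$\inf_{x\in\mathbb C}P(|cX-x|\ge\eta_1L\sqrt n)\ge\eta_1. \tag{11}$$

**Step 2: independent groups.** Put $N=cL$, $J=\lfloor H/L\rfloor$ and $\rho=\sqrt{L/c}\le1$. Form $J$ consecutive groups of $L$ slices. Condition on $U_{(N)},U_{(2N)},\dots,U_{(JN)}$ and on all later order statistics.

Put $U_{(0)}=0$ and $\lambda_j=U_{(jN)}-U_{((j-1)N)}$. The points of group $j$ are $U_{((j-1)N)}+\lambda_jV_a$ for $1\le a\le N$. Here $V_1<\dots<V_{N-1}$ are uniform order statistics, $V_N=1$, and we set $V_0=0$. The vectors $V$ of different groups are independent of one another and of the conditioning.

Write $H\lambda_j=L+\rho s_j$. Since $\lambda_j\sim\mathrm{Beta}(N,n+1-N)$, we have $Es_j^2\le2$. By Markov's inequality, with probability at least $1/2$, at least $J/2$ groups have $|s_j|\le3$.

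Group $j$ contributes $e^{2\pi\mathrm iHU_{((j-1)N)}}L\,\Upsilon(s_j)$ to $X$, where
$$\Upsilon(s)=\frac1L\sum_{k=0}^{L-1}\Big(\frac1c\sum_{a=1}^ce^{\pi\mathrm i(L+\rho s)V_{kc+a}}\Big)^2 .$$

**Step 3: one group fluctuates.** Let $\Upsilon'$ be an independent copy of $\Upsilon$. We claim that for some $\eta_2>0$,
$$P(|\Upsilon(s)-\Upsilon'(s)|\ge\eta_2\rho)\ge\eta_2 \tag{12}$$
for all large $L$, all $c\ge L$ and all $|s|\le3$.

Otherwise there is a sequence with $L\to\infty$, $\rho\to\rho_0\in[0,1]$ and $s\to s_0$ along which $(\Upsilon-\Upsilon')/\rho\to0$ in probability.

The spacing $V_{kc+a}-V_{kc}$ has mean $a/N$ and variance at most $a/N^2$. So, uniformly in $k$ and $a\le c$,
$$(L+\rho s)(V_{kc+a}-V_{kc})=a/c+O_{L^2}(c^{-1/2}+\rho/L).$$
The error is $o(\rho)$, because $c^{-1/2}=\rho/\sqrt L$. Since $c^{-1}\sum_ae^{\pi\mathrm ia/c}=2\mathrm i/\pi+O(1/c)$,
$$\Upsilon=-\frac4{\pi^2L}\sum_ke^{2\pi\mathrm i(L+\rho s)V_{kc}}+o_P(\rho).$$
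As $L=\rho\sqrt N$, we have
$$(L+\rho s)V_{kc}=k+\rho\{\sqrt N(V_{kc}-k/L)+sV_{kc}\}.$$
The uniform quantile process converges to a Brownian bridge $\mathbb B$. Therefore
$$\frac{-\pi^2\Upsilon/4-1}{\rho}\Rightarrow\int_0^1\Phi_{\rho_0}(\mathbb B(x)+s_0x)\,dx,$$
where $\Phi_\rho(y)=(e^{2\pi\mathrm i\rho y}-1)/\rho$ and $\Phi_0(y)=2\pi\mathrm iy$.

The limit is a continuous functional of $\mathbb B$. The support of $\mathbb B$ consists of all continuous paths vanishing at $0$ and $1$. Such paths can approximate $y-s_0x$ boundedly on $(0,1)$, for any real $y$. So the functional takes values near every $\Phi_{\rho_0}(y)$, and is not constant on the support. The limit law is therefore nondegenerate. This contradiction proves (12).

**Step 4: summing the groups.** Resample all the vectors $V$ to obtain $X'$, which has the same law as $X$. Then $X-X'=L\sum_j\Delta_j$, where the $\Delta_j$ are conditionally independent and symmetric.

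On the event in Step 2, the number of $j$ with $|\Delta_j|\ge\eta_2\rho$ has conditional mean at least $\eta_2J/2$. This number is at most $J$. So it is at least $\eta_2J/4$ with conditional probability at least $\eta_2/4$.

By symmetry we may insert independent random signs. For fixed $\Delta_j$, the Paley–Zygmund inequality gives
$$P\Big(\big|\textstyle\sum_j\pm\Delta_j\big|^2\ge\frac12\sum_j|\Delta_j|^2\Big)\ge\frac1{12}.$$
Thus $|X-X'|\ge\eta_3L\rho\sqrt J$ with probability at least $\eta_3$, for a constant $\eta_3>0$. Since $c\rho\sqrt J\ge\sqrt{n/2}$, the triangle inequality gives (11). ∎

**Proof of Theorem 3.** Choose a subsequence $(c_k,H_k)$ with $L_kw(1/H_k)^2\to\ell$, where $L_k=\min(c_k,H_k)$. Put $a_k=w(1/H_k)/11$. Then $a_k\to0$, $L_k\to\infty$ and $a_kH_k\to\infty$.

Thin the subsequence so that $L_k\ge L_0$ and
$$a_{k+1}\le\min(a_k/2,\,1/n_k),\qquad a_{k+1}H_{k+1}\ge2a_kH_k,\qquad \theta_ka_k+\theta_k^2/H_k\to0,$$
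where $\theta_k=\pi\sum_{j<k}a_jH_j$. Let $f_k$ be the function supplied by Lemma 7 for $(c_k,H_k)$. For a large $k_0$, set
$$g=\sum_{k\ge k_0}a_k\Big(f_k-\int_0^1f_k\Big).$$
Then $\int g=0$ and $\|g\|_\infty\le4a_{k_0}$.

Let $t=|u-v|$. The terms with $H_kt\ge1$ contribute at most $4w(t)/11$ to $|g(u)-g(v)|$. Since $w(t)/t$ is nonincreasing, the other terms contribute at most $2\pi w(t)/11$. So $|g(u)-g(v)|\le w(t)$.

Let $Y=U$, and let $Z^{(1)}$ denote the first coordinate of $Z$. Give $(U,Z^{(1)})$ the density
$$(2\pi)^{-1/2}e^{-z^2/2}\big(1+\sqrt{\pi/2}\,g(u)\operatorname{sign}z\big),$$
which is positive for large $k_0$. Take the other coordinates standard normal and independent of everything else. Then $Z\sim N(0,I_p)$, the response depends on $Z$ only through $Z^{(1)}$, and $m=(g,0,\dots,0)^T$.

At sample size $n_k$, the terms of $g$ with index above $k$ have total supremum norm at most $4/n_k$. They change $T(g)$ by $O(1)$. The sum of the terms with index below $k$ has Lipschitz constant at most $\theta_k$. By (6),
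$$T(g)=a_k^2T(f_k)+x_k+o_P(\sqrt{n_k}) \tag{13}$$
for deterministic numbers $x_k$.

By Proposition 5, $(G_n)_{11}\Rightarrow N(0,v)$, where
$$v=\operatorname{Var}\{2g(U)Z^{(1)}-g(U)^2\}\le Ca_{k_0}^2 .$$

Note that $a_k^2L_k\to\ell/121$. If $\ell=\infty$, then (7), (13) and Lemma 7 rule out tightness under any centring.

If $\ell<\infty$, put $\delta=\eta\ell/250$. By (13) and Lemma 7,
$$\liminf_k\inf_xP\big(|T(g)/\sqrt{n_k}-x|\ge2\delta\big)\ge\eta .$$
Suppose some centring gave convergence to $\mathcal N(0,V_0)$. By (7), a shift of $T(g)/\sqrt{n_k}$ would then be a difference of two variables, each converging to $N(0,v)$. Chebyshev's inequality would give $\eta\le2v/\delta^2$. This is false for large $k_0$. ∎

**Proof of the Corollary.** (a) If $s>1/2$, then (A) holds. If $cH^{-2s}=n/H^{1+2s}\to0$, then (B) holds. Otherwise $\min(c,H)H^{-2s}\ge\min(cH^{-2s},1)$ has a positive upper limit, and Theorem 3 applies with $w(t)=t^s$.

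(b) Suppose $\min(c,H)$ is bounded. Every subsequence then has a further subsequence with $H$ or $c$ constant, and Theorem 2 applies.

Otherwise take a subsequence with $L_k\to\infty$. Let $w$ be the least concave majorant of $t\mapsto\sup\{L_k^{-1/4}:1/H_k\le t\}$, with $w(0)=0$. Then $w(0+)=0$ and $\ell=\infty$, so Theorem 3 applies. ∎

## 7. Proof of Theorem 4

Put $\hat z(t)=Z_{[\lceil nt\rceil]}$ and $Q_n(t)=U_{(\lceil nt\rceil)}$. Given the data, the bootstrap sample is i.i.d. from the law $\mathsf P_n$ of $(U^*,\hat z(\tau))$. Let $q=4$, or $q=2$ in the setting of Theorem 2(i). We check the hypotheses of Sections 4 and 5 for $\mathsf P_n$.

**Weak convergence and moments.** The density of $\tau$ is at most $1/(1-b)$, so its law tends to the uniform law in total variation. Also $|\tau-U^*|\le b$, and $\sup_t|Q_n(t)-t|\to0$ almost surely. For uniform $t$, the pair $(Q_n(t),\hat z(t))$ has the empirical law.

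Hence $\mathsf P_n\to\mathsf P$ weakly, almost surely. The density bound and the strong law give uniform integrability of $|Z|^q$.

**The regression curve.** Define
$$\mathcal Kg(u)=\int K(x)\,g((1-b)u+bx)\,dx .$$
The inequalities of Minkowski and Jensen give
$$\|\mathcal Kg\|_q\le C\|g\|_q,\qquad\omega_q(\mathcal Kg,t)\le C\omega_q(g,t),\qquad\kappa(\mathcal Kg,t)\le C\kappa(g,t).$$
For the last bound, use $\mathcal KM$ in (1). By density of continuous functions, $\mathcal Kg\to g$ in $L^q$.

We have $m_n=\mathcal Km+e_n$, where $e_n=\mathcal K(\hat z-m)$. Put $\Delta(t)=\int_0^t(\hat z-m)$. Then
$$|\Delta(t)|\le\sup_u\Big|\frac1n\sum_iZ_i1\{U_i\le u\}-\int_0^um\Big|+|Q_n(t)-t|\,m^\sharp(t)+\frac{|\hat z(t)|}n,$$
where $m^\sharp\in L^q$ is the uncentred Hardy–Littlewood maximal function of $|m|$.

The first term is $O_P(n^{-1/2})$, because the class $\{z1\{u\le t\}\}_t$ is Donsker under a second moment [2, Lemma 1]. Also $\sup_t|Q_n(t)-t|=O_P(n^{-1/2})$. Therefore $\|\Delta\|_q=O_P(n^{-1/2})$.

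Integration by parts gives
$$e_n(u)=-\frac1b\int K'(x)\Delta((1-b)u+bx)\,dx,$$
$$e_n'(u)=\frac{1-b}{b^2}\int K''(x)\Delta((1-b)u+bx)\,dx .$$
Thus $\|e_n\|_q+\|e_n'\|_q=O_P((nb^4)^{-1/2})$, and so $\|e_n\|_\infty\to0$ in probability. It follows that $m_n\to m$ in $L^q$. It also follows that the local hypothesis of Proposition 6 holds at every continuity point of $m$.

Under a fourth moment, apply the same argument to $ZZ^T$ with exponent $2$. This gives $\Sigma_n\to\Sigma$ in $L^2$. Every subsequence has a further subsequence along which all these convergences hold almost surely. Work along such a subsequence. Under a fourth moment, $\mathsf P_n\to\mathsf P$ is then regular.

**Condition (10).** Taking $M(u)=\int_0^u|e_n'|^2$ shows that $\kappa(e_n,t)\le\|e_n'\|_2^2\to0$. Since $\kappa(f+g,t)\le2\kappa(f,t)+2\kappa(g,t)$, condition (A) implies the first alternative in (10).

Now suppose (B) holds and $m$ is not a.e. constant; a constant $m$ satisfies (A). For $r\in\{2,4\}$,
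$$\omega_r(m,1/H)\ge\frac{\omega_r(m,1)}{2H},\qquad\omega_r(e_n,1/H)\le\frac{\|e_n'\|_r}H .$$
Hence $\omega_r(m_n,1/H)\le C\omega_r(m,1/H)$ eventually, which gives the second alternative in (10).

Proposition 6 and the proof of Theorem 2(ii) now give the first assertion.

**Uniformity in $H$.** Under (A), fix a data sequence for which the convergences above hold. Let $H_n$ attain the maximum in the theorem. Every subsequence has a further subsequence on which either $H_n$ is constant, or $H_n\to\infty$ and $1/c\to\gamma$.

In the first case both laws converge to $\mathcal N(0,V^{(H)})$, because (A) implies continuity on $(0,1)$. In the second case both converge to $\mathcal N(0,V_\gamma)$. So the maximum tends to zero. ∎
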